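\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Star-product on $\mathbb{S}^{2n}$ via $q$-difference operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
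\maketitle

\begin{abstract}
We give a short proof of Mudrov's theorem on the $U_q\bigl(\mathfrak{so}(2n+1)\bigr)$-equivariant
star-product on the even complex sphere. The formula for the product is a $q$-Taylor expansion, and
flatness comes down to the recurrence $[j+1]_q+[j-1]_q=[2]_q[j]_q$.
The argument applies to every $q$ that is not a root of unity.
\end{abstract}
{\small \underline{AMS classification codes}: 17B10, 17B37, 53D55.}

\section{Introduction}
In this paper, we revisit the equivariant quantization of the sphere $\Sbb^{2n}=G/SO(2n)$, $G=SO(2n+1)$,
found by Mudrov, \cite{M1}. On a conjugacy class with Levi stabilizer, a star-product can be produced by
inverting the Shapovalov form, \cite{DM,EEM} (cf.\ \cite{AL} for coadjoint orbits).
For $n\geqslant 2$, the stabilizer $\k=\mathfrak{so}(2n)$ is not a Levi subalgebra of $\g=\mathfrak{so}(2n+1)$,
and $U_q(\g)$ has no natural Hopf subalgebra quantizing it. Mudrov deforms only the generators of $\k$ and takes
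their joint kernel $\A_q^\k$ in the quantized function algebra $\A_q$ of $G$. His theorem says that $\A_q^\k$ has the
size of $\C[\Sbb^{2n}]$, and that twisting the product of $\A_q$ by an explicit tensor $\Fc$
turns $\A^\k_q$ into a quantization of the sphere.

The proof in \cite{M1} runs as follows. A quotient of a parabolic Verma module is shown to be spanned by
ordered monomials, through a calculation with the Serre relations. The Shapovalov form is computed on these monomials,
which gives irreducibility and the tensor $\Fc$. Associativity is derived from a description of intertwining operators,
as in the general theory of Karolinsky, Stolin and Tarasov, \cite{KST1,KST2}. The size of $\A_q^\k$ is then
found by harmonic analysis on the quantum Euclidean space. Later work treats vector bundles on the sphere, \cite{M2},
and all semisimple classes of classical groups for almost all $q$, \cite{M3}. It relies on extremal projectors
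and complete reducibility of tensor products.

We use none of these results. We let $U_q(\g)$ act on polynomials in $n$ variables by $q$-difference operators
and assign to each linear operator its symbol, a function on the quantum group. By the Taylor formula,
composition of operators goes over to the twisted product of symbols. Powers of one operator supply a symbol
for each space of spherical harmonics, and a three-term recurrence shows that $\A_q^\k$ contains nothing else.
So $\A_q^\k$ consists of symbols, which gives associativity and flatness together. From representation theory
we need only textbook facts about finite dimensional modules.

Two ingredients are borrowed. The action on polynomials is, up to normalization, a restriction of the $q$-oscillator
representation of Kuniba and Okado, \cite{KO}, whose $\mathfrak{gl}(n)$-part goes back to Hayashi, \cite{H}.
It is a model of the lowest weight module of \cite{M1}. Multiplying symbols by composing operators
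is Berezin's idea, \cite{B}, and its version for locally finite endomorphisms of highest weight modules is
in \cite{DM,KST1,KST2}. We verify directly what we need of both. What we believe to be new is the count in
Lemma \ref{lower} and Proposition \ref{upper}. It replaces the harmonic analysis, and it removes the need to know
the defining relations of the module or its intertwiners.

Section \ref{osc} fixes notation and sets up the action on polynomials. Section \ref{sec-taylor} relates $\Fc$ to the Taylor
formula. The theorem is proved in Section \ref{sec-star}, using a bound on $\k$-invariants that is established
independently in Section \ref{sec-inv}.

\section{Oscillator realization of $U_q(\g)$}
\label{osc}
Let $n\geqslant 2$; the case $n=1$ is covered at the end of Section \ref{sec-star}.
The ground field $\K$ is either $\C$, with $q\neq 0$ not a root of unity, or $\C((\hbar))$, with $q=e^\hbar$.
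Fix $q^{\frac12}$ (equal to $e^{\hbar/2}$ in the second case) and put
$$
\bar q=q^{-1},\quad \theta=q^{\frac12}-q^{-\frac12},\quad [j]=\frac{q^j-q^{-j}}{q-q^{-1}},
$$
$$
[x,y]_a=xy-ayx,\quad S(x,y)=[x,[x,y]_q]_{\bar q}=x^2y-[2]xyx+yx^2 .
$$
The numbers $[j]$ are non-zero for $j>0$ and satisfy
\begin{equation}
\label{rec}
[j+1]-[2][j]+[j-1]=0.
\end{equation}

We keep the conventions of \cite{M1}. The simple roots of $\g$ are $\al_1=\ve_1$ and $\al_i=\ve_i-\ve_{i-1}$,
$1<i\leqslant n$, where the $\ve_i$ are orthonormal. The algebra $U_q(\g)$ has generators $e_i,f_i,K_i^{\pm1}$, with
commuting $K_i$ and
$$
K_ie_jK_i^{-1}=q^{(\al_i,\al_j)}e_j,\quad K_if_jK_i^{-1}=q^{-(\al_i,\al_j)}f_j,\quad
[e_i,f_j]=\dt_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.
$$
Put $e_\dt=S(e_1,e_2)$ and $f_\dt=S(f_1,f_2)$. The Serre relations read
$$
[e_i,e_j]=0\ \ (|i-j|>1),\qquad S(e_i,e_j)=0\ \ (|i-j|=1,\ i>1),\qquad [e_1,e_\dt]=0,
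$$
and likewise for the $f_i$. The $K_i$ are group-like, and the coproduct and antipode are
$$
\Delta(e_i)=e_i\tp K_i+1\tp e_i,\quad \Delta(f_i)=f_i\tp 1+K_i^{-1}\tp f_i,\quad
\gm(e_i)=-e_iK_i^{-1},\quad \gm(f_i)=-K_if_i.
$$
We write $\Delta(u)=u^{(1)}\tp u^{(2)}$. The subalgebras generated by the $e_i$ and by the $f_i$ are denoted
by $U_q(\g_+)$ and $U_q(\g_-)$.

At $q=1$, the elements $e_\dt,f_\dt$ become root vectors for $\pm\dt$, where $\dt=\ve_1+\ve_2$. The roots
$\dt,\al_2,\ldots,\al_n$ are the simple roots of $\k$, and $\al_2,\ldots,\al_n$ are those of $\l=\mathfrak{gl}(n)$.
Accordingly, the $\k$-invariants of a $U_q(\g)$-module $V$ are defined as the $U_q(\l)$-invariants killed by $e_\dt$ and $f_\dt$:
$$
V^\k=\{v\in V\mid K_iv=v\ \ (i\geqslant 1),\quad e_iv=f_iv=0\ \ (i>1),\quad e_\dt v=f_\dt v=0\}.
$$

Finite dimensional modules are assumed to be of type 1, that is, sums of weight spaces on which $K_i=q^{(\mu,\al_i)}$
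with integral $\mu$. We use the following standard facts, \cite{APW,ChP,J}.
Such modules are completely reducible. The irreducible ones are labelled by dominant weights $\nu$, have
the classical characters, and are self-dual for our $\g$. In each of them, the joint kernel of the $e_i$ is a line, of weight $\nu$.
Finally, in any module, a non-zero vector of dominant integral weight $\nu$ killed by all $e_i$ and all $f_i^{(\nu,\al_i^\vee)+1}$
generates the finite dimensional irreducible module of highest weight $\nu$. For $\nu=k\ve_n$ we denote that module by $H_k$.

Let $N=\K[z_1,\ldots,z_n]$, with the basis $z^m=z_1^{m_1}\cdots z_n^{m_n}$, $m\in\Z_+^n$. Along with
multiplication by $z_i$, consider the operators $t_iz^m=q^{m_i}z^m$ and $\partial_iz^m=[m_i]z^m/z_i$.
Operators with different indices commute. We drop the index in identities involving one variable.

\begin{lemma}
\label{module}
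The assignment
\begin{align*}
e_1&\mapsto z_1, & f_1&\mapsto-\sqrt{-1}\,\theta^{-1}\partial_1, & K_1&\mapsto\sqrt{-1}\,q^{\frac12}t_1,\\
e_i&\mapsto z_i\partial_{i-1}, & f_i&\mapsto z_{i-1}\partial_i, & K_i&\mapsto t_it_{i-1}^{-1},\qquad i>1,
\end{align*}
makes $N$ a $U_q(\g)$-module on which $e_\dt$ and $f_\dt$ vanish.
\end{lemma}
\begin{proof}
Conjugation by $K_i$ is as required, and clearly $[e_i,f_j]=0$ for $i\neq j$ and $[e_i,e_j]=[f_i,f_j]=0$ for $|i-j|>1$.
On $z^m$, the relations for $[e_1,f_1]$ and for $[e_i,f_i]$, $i>1$, are the identities
$$
[m_1+1]-[m_1]=\theta\,\frac{q^{m_1+\frac12}+q^{-m_1-\frac12}}{q-q^{-1}},\qquad
[m_i][m_{i-1}+1]-[m_{i-1}][m_i+1]=[m_i-m_{i-1}].
$$
By (\ref{rec}), $S(z,\partial)=S(\partial,z)=0$. The only non-commuting factors of $e_i$ and $e_{i+1}$ are
$z_i$ and $\partial_i$, so $S(e_i,e_{i+1})=S(e_{i+1},e_i)=0$ for all $i<n$, including $i=1$. The same holds for the $f_i$.
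\end{proof}

\section{The tensor $\Fc$ and Taylor formula}
\label{sec-taylor}
Following \cite{M1}, define root vectors by $\tilde e_{\ve_1}=e_1$, $f_{\ve_1}=f_1$ and
$$
\tilde e_{\ve_{i+1}}=[e_{i+1},\tilde e_{\ve_i}]_{\bar q},\qquad f_{\ve_{i+1}}=[f_{\ve_i},f_{i+1}]_{\bar q}.
$$
Mudrov's tensor is $\Fc=\sum_{m\in \Z_+^n}c_mE_m\tp F_m$, where
$$
E_m=\tilde e_{\ve_1}^{m_1}\cdots\tilde e_{\ve_n}^{m_n},\qquad F_m=f_{\ve_1}^{m_1}\cdots f_{\ve_n}^{m_n},\qquad
c_m=\prod_{i=1}^n\frac{(-\theta)^{m_i}q^{-\frac{m_i^2}{2}+2m_i(i-1)}}{[m_i]!}.
$$

\begin{lemma}
\label{taylor}
Every polynomial $p\in N$ expands as
$p=\sum_m c_m\,\bigl(\gm(F_m)p\bigr)(0)\;E_m1$.
\end{lemma}
\begin{proof}
The root vectors act on $N$ by
$$
\tilde e_{\ve_i}=t_1\cdots t_{i-1}\,z_i,\qquad
\gm(f_{\ve_i})=-\theta^{-1}q^{\frac12-2(i-1)}(t_1\cdots t_{i-1})^{-1}\,t_i\partial_i .
$$
This is immediate for $i=1$. Since $\gm(f_{\ve_{i+1}})=[\gm(f_{i+1}),\gm(f_{\ve_i})]_{\bar q}$ and
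$\gm(f_{i+1})=-(t_i^{-1}z_i)(t_{i+1}\partial_{i+1})$, the induction step reduces to
$$
[\partial,z]_{\bar q}=t,\qquad [t^{-1}z,t\partial]_{\bar q}=-q^{-2}t^{-1}.
$$
These are the equalities $[j+1]-q^{\mp1}[j]=q^{\pm j}$.

When $E_m$ is applied to $1$, it creates the variables in the order $z_n,\ldots,z_1$. When $\gm(F_m)$ is applied to $z^m$,
it removes them in the order $z_1,\ldots,z_n$. In both cases the factors $t_1\cdots t_{i-1}$ act as $1$.
As $(t\partial)^jz^j=q^{j(j-1)/2}[j]!$, we get $E_m1=z^m$ and $\gm(F_m)z^m=c_m^{-1}$.
For $l\neq m$, the polynomial $\gm(F_m)z^l$ has no constant term. So the formula holds for all monomials $p$.
\end{proof}

\section{Symbols and the star-product}
\label{sec-star}
The quantized function algebra $\A_q\subset U_q(\g)^*$ is spanned by the matrix coefficients of finite dimensional
modules with weights in $\sum_i\Z\ve_i$. Its product and its two commuting $U_q(\g)$-actions are
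$$
(a\bullet b)(u)=a(u^{(1)})\,b(u^{(2)}),\qquad (x\tr a)(u)=a(ux),\qquad (a\tl x)(u)=a(xu).
$$
Invariants are taken with respect to $\tr$. The Peter-Weyl decomposition over irreducible $V$ gives
\begin{equation}
\label{PW}
\A_q=\bigoplus_V V^*\tp V,\qquad \A_q^\k=\bigoplus_V V^*\tp V^\k,
\end{equation}
with $\tl$ acting on $V^*$. The operation under study is
$$
a\star b=\sum_m c_m\,(E_m\tr a)\bullet(F_m\tr b),\qquad a,b\in\A_q .
$$
The sum is finite for weight reasons, so $a\star b\in \A_q$.

The algebra $\End(N)$ is a right $U_q(\g)$-module algebra under $T\tl u=\gm(u^{(1)})Tu^{(2)}$. Explicitly,
$$
T\tl K_i=K_i^{-1}TK_i,\qquad T\tl e_i=Te_i-e_iK_i^{-1}TK_i,\qquad T\tl f_i=K_i[T,f_i].
$$
Put $\langle T\rangle=(T1)(0)$ and define the {\em symbol} $\si_T\in U_q(\g)^*$ by
$\si_T(u)=\langle T\tl u\rangle$. Let $\Ec$ be the space of operators whose symbols belong to $\A_q$.

\begin{propn}
\label{symbol}
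The space $\Ec$ is a unital $U_q(\g)$-subalgebra of $\End(N)$. The map $\si$ is an equivariant map
$\Ec\to\A_q^\k$, and $\si_{TT'}=\si_T\star\si_{T'}$ for all $T,T'\in\Ec$.
\end{propn}
\begin{proof}
By definition, $\si_{T\tl x}=\si_T\tl x$, and the symbol of the identity is the counit.
Polynomials in the range of $e_i$ vanish at $0$, and $f_i1=0$. Hence
$\bigl((T\tl e_i)p\bigr)(0)=(Te_ip)(0)$ for all $p\in N$, and $(T\tl f_i)1=\gm(f_i)T1$. Iterating, we get
\begin{equation}
\label{vac}
\langle T\tl x\rangle=\langle Tx\rangle,\quad x\in U_q(\g_+),\qquad
\langle T\tl y\rangle=\langle\gm(y)T\rangle,\quad y\in U_q(\g_-),
\end{equation}
for all $T\in \End(N)$. Now expand $p=T'1$ by Lemma \ref{taylor}:
$$
\langle TT'\rangle=\sum_mc_m\langle TE_m\rangle\langle\gm(F_m)T'\rangle
=\sum_mc_m\langle T\tl E_m\rangle\langle T'\tl F_m\rangle .
$$
Applied to $(TT')\tl u=(T\tl u^{(1)})(T'\tl u^{(2)})$ with $T,T'\in \Ec$, this yields
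$$
\si_{TT'}(u)=\sum_mc_m\,\si_T(u^{(1)}E_m)\,\si_{T'}(u^{(2)}F_m)=(\si_T\star\si_{T'})(u).
$$
In particular, $TT'\in\Ec$.

It remains to check that $\si_T$ is $\k$-invariant. We have $(x\tr\si_T)(u)=\langle(T\tl u)\tl x\rangle$.
For $x=K_i$ this equals $\si_T(u)$, since $K_i$ is diagonal on monomials. For the other generators it vanishes by (\ref{vac}).
Indeed, if $i>1$, then $e_i1=0$ and $\gm(f_i)N\subset z_{i-1}N$, while $e_\dt$ and
$\gm(f_\dt)=-\bar qK_1^2K_2f_\dt$ act by zero by Lemma \ref{module}.
\end{proof}

When speaking of weights, we regard a right module as a left one via $\gm$; then $V^*\simeq V$.
Thus a highest vector of weight $\nu$ in a right module is a vector $w\neq0$ with $w\tl e_i=0$ and
$w\tl K_i=q^{-(\nu,\al_i)}w$ for all $i$.

\begin{lemma}
\label{lower}
The module $\si(\Ec)$ contains a copy of $H_k^*$ for every $k\in\Z_+$.
\end{lemma}
\begin{proof}
Put $X=z_nt_n^{-1}$. It commutes with $e_i,f_i,K_i$ for $i<n$. Also $K_n^{-1}XK_n=\bar qX$ and $Xe_n=\bar qe_nX$.
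So $X$ is a highest vector of weight $\ve_n$, and $X\tl f_i=0$ for $i<n$. From $[zt^{-1},\partial]=-t^{-2}$ we find
$$
X\tl f_n=-(t_{n-1}t_n)^{-1}z_{n-1}.
$$
This operator commutes with $f_n=z_{n-1}\partial_n$, whence $X\tl f_n^2=0$. Therefore $X$ generates a copy of
$H_1^*$. The symbol $\si_X$ is a matrix coefficient of that module, so $X\in\Ec$.

By Proposition \ref{symbol}, $X^k\in\Ec$. It is a highest vector of weight $k\ve_n$, being a product of highest vectors.
Since $X^k1\neq0$, Lemma \ref{taylor} and (\ref{vac}) show that $\si_{X^k}(F_m)\neq 0$ for some $m$.
Thus $\si_{X^k}$ is a highest vector of weight $k\ve_n$ in $\A_q$, and it generates $H_k^*$.
\end{proof}

For the classical limit, take $\K=\C((\hbar))$ and recall the standard $\C[[\hbar]]$-forms, \cite{ChP}.
Each irreducible $V$ contains a free $\C[[\hbar]]$-lattice $V_\hbar$, graded by weights and stable under the generators,
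such that $\bar V=V_\hbar/\hbar V_\hbar$ is the irreducible $\g$-module of the same highest weight. The sum
$\A_\hbar=\bigoplus_VV_\hbar^*\tp V_\hbar$ is closed under $\bullet$, and $\A_\hbar/\hbar\A_\hbar=\C[G]$.
Put $\A_\hbar^\k=\A_\hbar\cap\A_q^\k$. By the classical theory of spherical harmonics, \cite{V},
$\dim\bar V^\k$ is $1$ if the highest weight is in $\Z_+\ve_n$, and $0$ otherwise.

\begin{thm}[Mudrov]
\label{main}
The right module $\A_q^\k$ deforms $\C[G]^\k=\C[\Sbb^{2n}]$, and $(\A_q^\k,\star)$ is an equivariant quantization
of the sphere. More precisely:
\begin{enumerate}
\item For either choice of $\K$, there is an isomorphism of right modules $\A_q^\k\simeq\bigoplus_{k\geqslant0}H_k^*$.
The space $\A_q^\k$ is closed under $\star$ and is an associative unital $U_q(\g)$-module algebra.
\item The $\C[[\hbar]]$-module $\A_\hbar^\k$ is free and closed under $\star$, and
$\A_\hbar^\k/\hbar\A_\hbar^\k\simeq\C[\Sbb^{2n}]$ as a right $U(\g)$-module algebra.
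\end{enumerate}
\end{thm}
\begin{proof}
1) By (\ref{PW}) and Proposition \ref{upper} below, the only possible irreducible components of $\A_q^\k$ are
the $H_k^*$, each occurring at most once. By Lemma \ref{lower}, all of them occur in the submodule $\si(\Ec)$. Hence
$$
\A_q^\k=\si(\Ec)\simeq\bigoplus_{k\geqslant0}H_k^* .
$$
By Proposition \ref{symbol}, $(\A_q^\k,\star)$ is then a quotient of the associative unital module algebra $\Ec$.

2) By 1) and (\ref{PW}), $\dim V^\k=\dim\bar V^\k$ for all $V$. The quotient of $V_\hbar$ by $V_\hbar\cap V^\k$
is torsion free, so $V_\hbar\cap V^\k$ is a free direct summand of rank $\dim V^\k$. Its reduction modulo $\hbar$
has zero weight and is killed by the simple root vectors of $\k$ and their opposites. So it lies in $\bar V^\k$ and, having the same dimension,
coincides with it. Thus $\A_\hbar^\k$ is free and reduces to $\C[G]^\k$. Finally, $c_0=1$ and
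$c_m\in\hbar^{m_1+\ldots+m_n}\C[[\hbar]]$. Therefore $\star$ preserves $\A_\hbar$ and agrees modulo $\hbar$ with $\bullet$,
that is, with the pointwise product.
\end{proof}

We add three remarks. First, the last estimate makes $\Fc$ a power series in $\hbar$ with bidifferential coefficients.
Since $\bullet$ is local, \cite{EK}, the product $\star$ is given by bidifferential operators on $G$. This is locality as understood in \cite{M1}.

Second, equivariance determines the Poisson bracket. The first order part of the $\star$-commutator makes
$\Sbb^{2n}$ a Poisson homogeneous space of the Poisson group $G$. Two such brackets differ by an invariant bivector
field, that is, by an element of $(\wedge^2\C^{2n})^{SO(2n)}$, which is zero for $n\geqslant 2$. So the bracket is
the one induced by the Semenov-Tian-Shansky structure, as in \cite{M1}.

Third, the proof of the theorem also covers the Levi case $n=1$, where $\k=\l$ and $e_\dt,f_\dt$ are omitted.
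The only change is in Lemma \ref{lower}. Now $X\tl f_1$ and $X\tl f_1^2$ are multiples of $t_1^{-1}$ and $\partial_1$, respectively,
so $X\tl f_1^3=0$, as required for $(\ve_1,\al_1^\vee)=2$.

\section{Counting $\k$-invariants}
\label{sec-inv}
We are left to bound $V^\k$ from above. Observe that $e_\dt=S(e_1,e_2)$ is exactly the Serre element by which
the relations among the $e_i$ fall short of those of type $A_n$. It commutes with $e_1$, so it vanishes on the whole $e_1$-string
of a $\k$-invariant vector. This lets us pass from such a vector straight to the highest one.

\begin{propn}
\label{upper}
Let $V$ be a finite dimensional irreducible $U_q(\g)$-module with $V^\k\neq0$.
Then $V\simeq H_k$ for some $k\in\Z_+$, and $\dim V^\k=1$.
\end{propn}
\begin{proof}
Take a non-zero $v\in V^\k$ and let $k$ be the largest integer with $e_1^kv\neq0$. Put $w_0=v$ and
$w_i=e_i^kw_{i-1}$ for $i=1,\ldots,n$, so that $w_i$ has weight $k\ve_i$. Then
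\begin{equation}
\label{string}
w_i\neq0,\qquad e_iw_i=0,\qquad i=1,\ldots,n.
\end{equation}
For $i=1$ this is the choice of $k$. For $i>1$, the generator $f_i$ kills $w_{i-1}$, because it kills $v$ and
commutes with $e_1,\ldots,e_{i-1}$. As $K_iw_{i-1}=q^{-k}w_{i-1}$, (\ref{string}) follows by induction from the representation theory
of $U_q\bigl(\mathfrak{sl}(2)\bigr)$.

Let us show that $e_iw_n=0$ for all $i<n$. This is clear for $k=0$, so assume $k>0$. Write $x=e_i$, $y=e_{i+1}$, and consider
$$
a_j=x^jyx^{k+1-j}w_{i-1},\qquad 0\leqslant j\leqslant k+1.
$$
Here $a_0=0$ by (\ref{string}). Also $a_{k+1}=0$, because $y$ kills $v$ and commutes with $e_1,\ldots,e_{i-1}$. Furthermore,
$$
a_{j+1}-[2]a_j+a_{j-1}=x^{j-1}S(x,y)x^{k-j}w_{i-1}=0,\qquad 1\leqslant j\leqslant k.
$$
For $i>1$ this is a Serre relation, and for $i=1$ the middle expression is $e_1^{k-1}e_\dt v=0$.
By (\ref{rec}), $a_j=[j]a_1$. Since $[k+1]\neq0$, we conclude that $xyw_i=a_1=0$.

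The vectors $b_j=y^{k-j}xy^jw_i$, $0\leqslant j\leqslant k$, obey the same recurrence, because $S(y,x)=0$.
They start with $b_0=b_1=0$. Hence $e_iw_{i+1}=b_k=0$. As $e_i$ commutes with $e_{i+2},\ldots,e_n$, it kills $w_n$.

Together with (\ref{string}), this shows that $w_n$ is a highest vector, so $V\simeq H_k$. In particular, $k$ does not depend on $v$.
The linear map $v\mapsto e_n^k\cdots e_1^kv$ therefore embeds $V^\k$ in the highest weight line of $V$.
\end{proof}

\end{document}
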